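# A short proof of the classification of cubic vertex-transitive graphs with an automorphism of large order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potočnik and Toledo classified the cubic vertex-transitive graphs of order $n$ with an automorphism of order at least $n/3$. We give a short elementary proof, valid for all $n$, that uses no computer and no census. The classifications of cubic vertex-transitive bicirculants and tricirculants, which the original proof quotes, are proved along the way.

## 1. Introduction

A *cubic graph* is a finite, simple, connected graph of valency 3. Let $\kappa(\Gamma)$ be the least number of vertex orbits of a semiregular cyclic group of automorphisms of $\Gamma$. We use the following graphs.

- $\mathrm{GP}(m,r)$ has edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+r}$ for $i\in\mathbb Z_m$, and $\mathrm{Prism}(m)=\mathrm{GP}(m,1)$. A *Möbius ladder* is an even cycle with antipodal vertices joined.
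- The *cyclic Haar graph* $\mathrm H(m;r,s)$ has vertex set $\mathbb Z_m\times\mathbb Z_2$, with $(x,0)\sim(x,1),(x+r,1),(x+s,1)$.
- For odd $k\ge3$, the graphs $\mathrm X(k)$ and $\mathrm Y(k)$ have vertices $u_i,v_i,w_i$ for $i\in\mathbb Z_{2k}$. In $\mathrm X(k)$, $u_i\sim u_{i+k},v_i,w_i$ and $v_i\sim w_{i+1},w_{i+r}$, where $r$ is the even solution of $2r\equiv k+3\pmod{2k}$. In $\mathrm Y(k)$, $u_i\sim u_{i\pm1},v_i$ and $v_i\sim w_i,w_{i+2}$ and $w_i\sim w_{i+k}$.
- $\mathrm{SDW}(m,l)$ has vertex set $\mathbb Z_m\times\mathbb Z_l\times\mathbb Z_2$, with $(x,i,0)\sim(x,i\pm1,1)$ and $(x,i,1)\sim(x+1,i,0)$.

**Theorem** (Potočnik–Toledo [8]). *A cubic vertex-transitive graph $\Gamma$ of order $n$ has an automorphism of order at least $n/3$ if and only if one of the following holds.*

1. *$\kappa(\Gamma)=1$ and $\Gamma$ is a Möbius ladder or $\mathrm{Prism}(m)$ with $m\ge3$ odd.*
2. *$\kappa(\Gamma)=2$ and $\Gamma$ is*
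   - *(a) $\mathrm{Prism}(m)$ with $m\ge4$ even; or*
   - *(b) $\mathrm{GP}(m,r)$ with $2\le r<m/2$, where $r^2\equiv\pm1\pmod m$ or $(m,r)=(10,2)$; or*
   - *(c) $\mathrm H(m;r,s)$ with $1\le r,s<m$, $r\ne s$, $r\mid m$ and $\gcd(r,s)=1$, where for odd $m$ the set $\{r,s\}$ is none of $\{1,m-1\}$, $\{1,2\}$, $\{1,(m+1)/2\}$.*
3. *$\kappa(\Gamma)=3$ and $\Gamma$ is $\mathrm X(k)$ or $\mathrm Y(k)$ with $k\equiv3\pmod6$, Tutte's 8-cage, or the truncated tetrahedron.*
4. *$\kappa(\Gamma)=6$ and $\Gamma$ is $\mathrm{SDW}(m,3)$ with $m\equiv3\pmod6$, $m\ge9$.*

*Every listed graph is vertex-transitive and has the stated value of $\kappa$.*

The pair $\{1,(m+1)/2\}$ is not explicitly excluded in [8]. It gives a Möbius ladder, which belongs to item 1.

**Previous work.** The only proof I know is that of [8]. It uses generalised voltage graphs and the orbit theorems of [10], which rest on the structure theory of vertex stabilisers. A computer enumeration then leaves twenty labelled quotients. Twelve of these are analysed individually, with further computer help and the classification of cubic vertex-transitive graphs of girth 6 [11]. Small orders are checked in the census [7]. Finally, the classifications of bicirculants [6] and tricirculants [9] are quoted. The latter is itself a 31-page computer-assisted paper.

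**What is new.** The proof below needs none of these ingredients. Section 3 replaces the main argument of [8]. If $\Gamma$ is not arc-transitive, a single count shows that the cycles of an invariant 2-factor have length at most 6, and this determines $\Gamma$. If $\Gamma$ is arc-transitive, three local observations leave only two configurations. Section 4 classifies bicirculants and tricirculants directly, and Section 5 computes $\kappa$.

The invariant 2-factor is a standard device [7]. Comparing short cycles through different orbits is the method of [3, 8, 9], and the three-orbit quotients in Section 4 are those of [9]. Lemma 1 is a special case of a theorem of [10].

**Quoted results.** We use the following classical fact, which [8] also uses. See [4, Proposition 3.4] for girth at most 5, and [2, Lemma 4.2] or [1, Lemma 5.3] for girth 6.

**Fact.** *A cubic arc-transitive graph has girth at least 6, and each of its 2-paths lies on at most one hexagon, unless it is one of nine graphs: $K_4$, $K_{3,3}$, the cube, $\mathrm{GP}(5,2)$, $\mathrm{GP}(8,3)$, $\mathrm{GP}(10,2)$, $\mathrm{GP}(10,3)$, the Heawood graph $\mathrm H(7;1,3)$, and the Pappus graph $\mathrm Y(3)$.*

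We also use two textbook facts. Tutte's 8-cage is the unique cubic graph of girth 8 on 30 vertices, and it is vertex-transitive. In a noncyclic 3-group with a cyclic subgroup of index 3, the solutions of $x^3=1$ form a subgroup of order 9 [5, §5.4].

## 2. Three lemmas

Throughout, $\Gamma$ is a cubic vertex-transitive graph of order $n$ and $G=\operatorname{Aut}\Gamma$. A *$j$-arc* is a walk of length $j$ without backtracking. When the girth is at least 6, a closed $j$-arc with $0<j\le8$ is a cycle.

Let $C=\langle g\rangle\le G$ have order $N$. Write $z$ for its involution and $t$ for an element of order 3, when they exist. Call a vertex, or its $C$-orbit, *long* if its stabiliser in $C$ is trivial, and *short* otherwise. We write $u_i=u^{g^i}$ and $U=u^C$, and similarly for other letters. Indices lie in $\mathbb Z_N$, and $k=N/2$, $q=N/3$.

By connectivity, an automorphism of prime order $p\ge5$ fixes no vertex, and one of order 3 rotates the neighbours of every vertex it fixes. Hence **every short vertex is fixed by $z$ or by $t$.**

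**Lemma 1.** *If $\Gamma$ is arc-transitive and is not $K_{3,3}$, then it has a long vertex.*

*Proof.* Otherwise $z$ exists and moves some vertex $x$. Then $t$ fixes $x$ and moves its neighbours, so $z$ fixes them. Thus $x$ and $x^z$ have the same neighbours. By the Fact, $\Gamma=K_{3,3}$. ∎

**Lemma 2.** *Suppose that $\Gamma$ is arc-transitive and that an automorphism fixes a $j$-arc and swaps its two forward extensions. Then $G$ is transitive on $(j+1)$-arcs.*

*Proof.* For $1\le i\le j$, the automorphism also swaps the extensions of the terminal $i$-arc. So transitivity on $i$-arcs implies transitivity on $(i+1)$-arcs. ∎

**Lemma 3.** *Suppose that $\Gamma$ is not arc-transitive and that $G_v\ne1$.*

*(a) $G_v$ fixes exactly one neighbour $v'$ of $v$, its **partner**. The edges $vv'$ form a $G$-invariant perfect matching $M$. The other edges form cycles of a common length $\ell$, the **rings**.*

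*(b) If two partners lie on the same ring, then $\Gamma$ is a Möbius ladder.*

*(c) If $\ell=3$ and $N\ge n/3$, then $\Gamma$ is $\mathrm{Prism}(3)$, the truncated tetrahedron, or $\mathrm X(3)$.*

*Proof.* (a) By connectivity $G_v$ acts nontrivially on the neighbours of $v$, and it is intransitive on them. So it fixes exactly one. Since $G_v\le G_{v'}$ and their orders agree, $v''=v$.

(b) Some element of $G_v$ reflects the ring through $v$ and fixes $v'$. So $v'$ is antipodal to $v$, and this holds for every $v$.

(c) If two edges of $M$ join the same two triangles, then by vertex-transitivity three do, and $\Gamma=\mathrm{Prism}(3)$. Otherwise, contracting the triangles gives a cubic graph $\Lambda$ of order $n/3\le N$, on which $G$ acts faithfully and arc-transitively. By Lemma 1, either $\Lambda=K_{3,3}$ or $C$ is transitive on $\Lambda$. A cubic circulant has a 4-cycle, and the cube is not a circulant. So the Fact gives $\Lambda=K_4$ or $K_{3,3}$. The truncation of $K_{3,3}$ is $\mathrm X(3)$. ∎

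## 3. Automorphisms that are not semiregular

**Proposition 4.** *If $N\ge n/3$ and $\kappa(\Gamma)>3$, then $\Gamma\cong\mathrm{SDW}(m,3)$ with $m\ge3$ odd.*

Under these hypotheses $C$ is not semiregular. So short vertices exist, and **there are at most two long orbits**. The graphs named in the Fact and in Lemma 3(b),(c) have $\kappa\le3$, so they are excluded. Also

$$n\ne2p\quad\text{for every prime }p\ge5,\tag{1}$$

since an element of order $p$ in $G$ would be semiregular with two orbits.

### 3.1. Suppose that $\Gamma$ is not arc-transitive

Lemma 3 applies, $\ell\ge4$, and partners lie on different rings. No element of order 3 fixes a vertex, so the short vertices are exactly the fixed vertices of $z$. This set is closed under taking partners. By connectivity, some edge of some ring $R$ joins a fixed vertex to a long vertex $u$. Thus $z$ reflects $R$.

The stabiliser $C_R$ acts faithfully on $R$, because $u$ is long. It is cyclic and contains a reflection, so $C_R=\langle z\rangle$. Hence $R$ has $N/2$ disjoint images under $C$, and

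$$\ell N/2\le n\le3N,\qquad\text{so}\qquad \ell\le6.$$

The partner $v=u'$ is long. If $v=u^c$ with $c\in C$, then $u=v'=u^{c^2}$, so $c=z$ and $v\in R$, which is impossible. So $U$ and $V$ are the two long orbits.

If $\ell=5$ or $6$, then $z$ swaps a second pair of vertices of $R$. They are not in $U$, since $C_R=\langle z\rangle$, so they are in $V$. Hence $v$ and $v^z$ lie on one ring, at distance 1 along it if $\ell=5$ and at distance 2 if $\ell=6$.

If $\ell=4$, the images of $R$ cover $2N$ vertices, and the remaining vertices form $V$. The stabiliser in $C$ of the ring through $v$ is then regular on that ring, so $z$ acts on it as a half-turn. Again $v$ and $v^z$ are at distance 2 along a ring.

The vertices $u,u^z$ are the ends of a 2-path in a ring, and $G$ is transitive on such 2-paths. Therefore:

> Any two vertices at distance 2 along a ring have their partners on a common ring. If $\ell$ is even, these partners are again at distance 2 along it.

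If $\ell=5$, all partners of vertices of $R$ lie on one ring. Then $n=10$, contrary to (1).

If $\ell$ is even, split each ring into two *halves*, each consisting of alternate vertices. Then $M$ matches each half with a half of another ring. So the rings form a circular necklace, say of $m\ge2$ rings.

If $\ell=4$, each ring is complete bipartite between its halves, so $m$ determines $\Gamma$. The graph $\mathrm H(2m;m,1)$ is such a necklace. Hence $\kappa(\Gamma)\le2$, a contradiction.

So $\ell=6$, every ring is an image of $R$, and $m=N/2$. Join each vertex to its partner and to its antipode on its ring, and call the resulting components *strands*. The group $G$ permutes them transitively. The fixed vertices of $z$ form a strand that meets each half exactly once. So there are three strands, each meeting each half once.

Label a vertex $(x,i,j)$ by its ring $x$, its strand $i$, and its half $j$, with rings and halves numbered in order around the necklace. This identifies $\Gamma$ with $\mathrm{SDW}(m,3)$. Finally, $g$ preserves the strand fixed pointwise by $z$, while $g^m=z$ swaps the other two. So $m$ is odd.

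### 3.2. Suppose that $\Gamma$ is arc-transitive

We derive a contradiction. By the Fact, the girth is at least 6 and no 2-path lies on two hexagons.

Let $x$ be long. Call an edge $xy$ a *$z$-edge* if $y=x^z$ or $y^z=y$, a *$t$-edge* if $y^t=y$, and *free* otherwise. The stabiliser $C_y$ has order at most 3, since it maps $x$ to $|C_y|$ distinct neighbours of $y$. So the three types are distinct. Free edges lead to long vertices, and those from $x$ into its own orbit come in pairs $xx^c$, $xx^{c^{-1}}$.

**(A)** *A long vertex has at most one $z$-edge and at most one $t$-edge.* Two of one type, together with their images under $z$ or $t$, would give a cycle of length at most 4.

**(B)** *No 3-arc joins two vertices fixed by $t$.* Its three images under $\langle t\rangle$ would give two hexagons with a common 2-path.

**(C)** *If a long vertex $u$ has a neighbour $a$ fixed by $z$, then its other two neighbours are not both long vertices with $z$-edges.* Each such neighbour $x$ would close the walk $x\,u\,a\,u^zx^z$ to a hexagon through $u\,a\,u^z$.

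By Lemma 1 and connectivity, some long vertex $u$ has a short neighbour. A pair of free edges from $u$ into $U$ would contradict (B) or (C). By (A), $u$ has a free edge. So there is a second long orbit $V$, and $u$ has one or two neighbours in it. Let $v$ be one of them.

If there are two, the remaining edges at $u$ and $v$ are not free. By (B) and (C), one is a $z$-edge and the other is a $t$-edge.

If there is only one, then $u$ has both a $z$-edge and a $t$-edge. By (B), $u\not\sim u^z$ and $v$ has no $t$-edge. By (A), $v$ then has a free edge into $V$, and hence two.

Thus, interchanging $U$ and $V$ if necessary, we have one of two configurations:

$$\begin{aligned}
\text{(I)}\quad&u_i\sim v_i,\,v_{i+r},\qquad v_i\sim d_i,\qquad\text{and either }u_i\sim u_{i+k}\text{ or }u_i\sim a_i;\\
\text{(II)}\quad&u_i\sim v_i,\,a_i,\,d_i,\qquad v_i\sim v_{i\pm r}.
\end{aligned}$$

Here $|A|=k$ and $|D|=q$, so $a_{i+k}=a_i$ and $d_{i+q}=d_i$.

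Suppose that $u_i\sim u_{i+k}$ in (I). Then $u_0v_ru_ru_{r+k}v_{r+k}u_k$ is a hexagon, so $d_0$ also lies on a hexagon. That hexagon has the form $d\,v\,u\,v\,u\,v$, which forces $2r=\pm q$. By connectivity $r,k,q$ generate $\mathbb Z_N$. So $N=6$ and $n=14$, contrary to (1).

Hence $A$ is present, and $U,V,A,D$ cover $17N/6$ vertices. Let $e$ be the neighbour of $a_0$ other than $u_0,u_k$.

Call $y$ *opposite* to $x$ if each of the three edges at $x$ begins a 4-arc from $x$ to $y$. The $\langle t\rangle$-images of $d_0v_0u_0v_rd_r$ in (I), or of $d_0u_0a_0u_kd_k$ in (II), show that $d_0$ has an opposite vertex. So every vertex has one.

**Case $e\in A$.** Then $e=a_h$ with $h=N/4$. We compare the ends of the 4-arcs from $a_0$ that begin with $a_0e$ and with $a_0u_0$. In (I), the former end in $U\cup D$ and the latter in $A\cup V$. So $a_0$ has no opposite, a contradiction.

In (II), the former end at $v_{\pm h\pm r}$ or $u_{\pm h\pm q}$. The latter end at $v_{\pm2r}$, $v_{\pm q}$, $u_{\pm r}$, or in $A$. Any coincidence gives $12r=0$. Since $r,h,q$ generate $\mathbb Z_N$, we get $N=12$ and $n=34$, contrary to (1).

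**Case $e\notin A$.** The orbit $E$ has at most $N/6$ vertices and receives $N/2$ edges from $A$. So $|E|=N/6$, and $e$ is fixed by both $z$ and $t$, with neighbours $a_0,a_{\pm q}$. By (B), applied to $d_0u_0a_0e$, configuration (II) is impossible.

In (I), $z$ fixes the 2-arc $a_q\,e\,a_0$ and swaps its extensions. By Lemma 2, $G$ is transitive on 3-arcs. So every 3-arc extends to a 4-arc that ends opposite to its starting vertex.

Apply this to $v_0d_0v_pu_p$, for both $p=q$ and $p=-q$. One of $v_{p+r},a_p$ is opposite to $v_0$, and so is the end of a 4-arc beginning with $v_0u_{-r}$. The ends of these eight 4-arcs are

$$v_{-2r},\quad v_{-r\pm q},\quad v_k,\quad v_{k-r},\quad a_{-2r},\quad a_{-r\pm q}.$$

Comparing indices gives $6r=0$, or $3r=-p$, or $2r=k-p$. Neither of the last two equations can hold for both values of $p$. If each holds for one value, subtracting them again gives $6r=0$.

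Since $r,k,q$ generate $\mathbb Z_N$, it follows that $N=6$ and $E=\{e\}$. Now $e\,a_0u_0v_ru_ra_r$ and its image under $z$ are two hexagons through $a_0\,e\,a_r$. This contradiction proves Proposition 4. ∎

## 4. Semiregular automorphisms

**Proposition 5.** *If $\kappa(\Gamma)\le3$, then $\Gamma$ is a prism, a Möbius ladder, a cyclic Haar graph, a graph in item 2(b), $\mathrm X(k)$ or $\mathrm Y(k)$ with $k\ge3$ odd, Tutte's 8-cage, or the truncated tetrahedron.*

The nine graphs in the Fact are on this list, so we assume that $\Gamma$ is none of them. Let $C$ be semiregular with at most three orbits. A vertex $x$ has an odd number of neighbours in its own orbit exactly when $x\sim x^z$. As before, we call $xx^z$ a $z$-edge.

Suppose that every vertex has a $z$-edge. By connectivity, the other edges form either two cycles swapped by $z$ or one cycle on which $z$ is a half-turn. So $\Gamma$ is a prism or a Möbius ladder.

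Otherwise there are two or three orbits. For each pair of orbits, count the neighbours that a vertex of one has in the other. With two orbits this number is 3, giving a cyclic Haar graph, or 1. With three orbits the numbers are $(1,1,0)$, $(1,2,0)$ or $(1,1,2)$. This leaves four types:

$$\begin{array}{llll}
\text{(P)}&u_i\sim u_{i\pm r},v_i,&v_i\sim v_{i\pm s};\\
\text{(T)}&u_i\sim u_{i+k},v_i,w_i,&v_i\sim v_{i\pm r},&w_i\sim w_{i\pm s};\\
\text{(Y)}&u_i\sim u_{i\pm r},v_i,&v_i\sim w_i,w_{i+s},&w_i\sim w_{i+k};\\
\text{(X)}&u_i\sim u_{i+k},v_i,w_i,&v_i\sim w_{i+r},w_{i+s}.
\end{array}$$

In each type the displayed parameters generate $\mathbb Z_N$, and we may multiply them all by a unit. A *spoke* is an edge with exactly one end in $U$.

### Type (P)

We show that we may take $r=1$ and $s^2=\pm1$. Then $\Gamma$ is a prism or is in item 2(b).

Suppose that $\Gamma$ is not arc-transitive. Negating indices is an automorphism, so Lemma 3 applies and $M$ consists of the spokes. All rings have the same length, so both $r$ and $s$ generate $\mathbb Z_N$. Take $r=1$. An automorphism sending $u_0$ to $v_0$, composed with negation if necessary, sends $u_i\mapsto v_{si}$ and hence $v_i\mapsto u_{si}$. The image of the edge $v_0v_s$ gives $s^2=\pm1$.

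Suppose that $\Gamma$ is arc-transitive. Its girth is at least 6, so $N\ge7$, and $r,s$ have order at least 6. We count 8-cycles by their number of spokes.

- *No spokes.* Let $\alpha=1$ if $r$ has order 8, and $\alpha=0$ otherwise. Define $\beta$ likewise for $s$.
- *Two spokes.* For $1\le i\le5$, let $x_i$ be the number of signs for which $ir=\pm(6-i)s$. There are $Nx_i$ such cycles with $i$ edges in $U$. Here $x_i\le1$, since $x_i=2$ would give $4r=0$, $4s=0$ or $N\mid6$.
- *Four spokes.* Let $y$ be the number through $u_0u_r$. The cycles $u_0u_rv_rv_{r+c}u_{r+c}u_cv_cv_0$ with $c=\pm s$ show that $y\ge2$.

An edge in $U$, an edge in $V$ and a spoke lie on equally many 8-cycles. So

$$\alpha+\sum ix_i+y=\beta+\sum(6-i)x_i+y=2\sum x_i+2y.$$

By parity $\alpha=\beta$. It follows that $2(x_5-x_1)=x_2-x_4$ and $\alpha+\sum x_i=y\ge2$. Hence $x_1=x_5$ and $x_2=x_4$, and one of the following holds.

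- $x_1=x_5=1$. Then $s=\pm5r$ and $r=\pm5s$, so we may take $r=1$, and $s^2=\pm1$.
- $x_2=x_4=1$. Then $2r=\pm4s$ and $2s=\pm4r$, so $N$ divides 6 or 10. Thus $N=10$.
- $\alpha=\beta=1$. Then $N=8$.

In the last two cases $r$ and $s$ are units, and every unit squares to $\pm1$.

### Type (T)

Negating indices fixes the 3-arc $P=v_0u_0u_kw_k$ and swaps its extensions at both ends. If $\Gamma$ were not arc-transitive, both $v_0$ and $w_0$ would have partner $u_0$. So $\Gamma$ is arc-transitive, and by Lemma 2 it is 4-arc-transitive.

A cycle through $P$ also needs an edge in $V$, an edge in $W$, and two more spokes. So the girth is at least 7. In particular $r\ne\pm s$, since otherwise $u_0v_0v_ru_rw_rw_0$ would be a hexagon.

Since $u_0v_0v_ru_ru_{r+k}v_{r+k}v_ku_k$ is an 8-cycle, every 4-arc lies on an 8-cycle. An 8-cycle through $P$ forces $k\pm2r\pm s=0$ or $k\pm r\pm2s=0$. By symmetry, assume that $s=k+2r$.

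An 8-cycle through $v_0v_r\cdots v_{4r}$ either lies in $V$, or consists of five edges in $V$, two spokes and a $z$-edge. In the first case $k=4r$, and $s=6r$ has order 4, contradicting the girth. So $k=5r$ and $s=7r$. Thus $N=10$ and we may take $r=1$. The graph is bipartite, has 30 vertices and has girth 8. It is Tutte's 8-cage.

### Type (Y)

We have $s\ne k$, since otherwise $w_0$ lies on two triangles and $v_0$ on only one.

By vertex-transitivity, the sum of $|H\cap U|-|H\cap W|$ over all hexagons $H$ is zero. The $N/2$ hexagons $w_iv_iw_{i+s}w_{i+s+k}v_{i+k}w_{i+k}$ contribute $-2N$. Those inside $U$ contribute at most $N$. So some other hexagon has more vertices in $U$ than in $W$. It must have the form $u\,u\,u\,v\,w\,v$. Changing the sign of $r$ if necessary, we get $s=2r$, and hence $\gcd(r,k)=1$.

Give $u_i$ and $v_i$ position $i$, and give $w_i$ position $i-r$. Spokes preserve position and $z$-edges change it by $k$. All other edges, called *steps*, change it by $\pm r$.

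Consider a cycle with $b$ $z$-edges and with $h$ more forward steps than backward steps. Then $hr+bk=0$ in $\mathbb Z_{2k}$, so $k\mid h$. The cycle has an even number of spokes, so its length has the parity of $h+b$. If $h=0$, then $b$ is even. Thus **every odd cycle has at least $k$ steps.**

Suppose that $r$ is even. Then $k$ is odd and $u_0$ lies on a $k$-cycle in $U$. A $k$-cycle through $v_0$ would consist of steps only, and so would alternate between $V$ and $W$. This is impossible.

Suppose that $r$ is odd and $k$ is even. Then $k$ forward steps and one $z$-edge form a cycle of odd length $k+1$ through $w_0$. An odd cycle through $u_0$ has $h$ even and hence $b$ odd, so it also has at least two spokes. Its length is at least $k+3$, again a contradiction.

So $r$ and $k$ are odd. Then $r$ is a unit and $\Gamma\cong\mathrm Y(k)$.

### Type (X)

The map $\sigma\colon u_i\mapsto u_{-i},\ v_i\leftrightarrow w_{-i}$ is an automorphism. Call the edges between $V$ and $W$ *rim edges*.

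**Step 1: $\Gamma$ is not arc-transitive.** Suppose that it is. The girth gives $r,s\notin\{0,k\}$. Also $r+s\ne0$, since otherwise $v_0u_0w_0$ lies on the two hexagons $u_0v_0w_cu_cv_cw_0$ with $c=\pm r$. So $\pm r,\pm s$ are four distinct elements.

Define the weight of a cycle to be its number of rim edges minus its number of spokes. There are $2N$ edges of each kind, so by edge-transitivity the total weight of all 8-cycles is zero. An 8-cycle has at most four spokes, and the contributions are as follows.

- *No spokes.* These contribute $2N$ if $r-s$ has order 4, and do not exist otherwise.
- *Two spokes.* By parity there are one $z$-edge and five rim edges. Each of the equations $3r-2s=k$ and $3s-2r=k$, if it holds, gives $N$ cycles and contributes $3N$. At most one holds, since $r+s\ne0$.
- *Four spokes and no $z$-edge.* These have weight zero.
- *Four spokes and one $z$-edge.* The two rim segments have lengths 1 and 2, so the pattern of edge types has no symmetry. The group $\langle g,\sigma\rangle$ is regular on $V\cup W$, so it permutes these cycles freely. They contribute a nonpositive multiple of $2N$.
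- *Four spokes and two $z$-edges.* These are the $N$ cycles $u_iv_iw_{i+c}u_{i+c}u_{i+c+k}w_{i+c+k}v_{i+k}u_{i+k}$ with $c\in\{r,s\}$. They contribute $-2N$.

Reducing modulo $2N$ shows that the second kind does not occur. So the first kind does, and $2(r-s)=k$. Four rim edges now lead from $v_0$ to $v_k$, and $v_ku_ku_0v_0$ completes a 7-cycle.

Consider a 7-cycle without a $z$-edge. Each rim edge and each passage through $U$ switches between $V$ and $W$. So the cycle has one such passage and five rim edges. This gives $3r=2s$ or $3s=2r$, that is, $r=k$ or $s=k$, which is false.

Thus every 7-cycle contains a $z$-edge. But the $z$-edges are one ninth of all edges, so by edge-transitivity a 7-cycle contains $7/9$ of them on average. This is a contradiction.

**Step 2: identifying $\Gamma$.** Since $\sigma$ fixes $u_0$ and swaps $v_0,w_0$, Lemma 3 applies and the spokes lie on rings. Interchanging $r$ and $s$ if necessary, $M$ consists of the $z$-edges and the edges $v_iw_{i+s}$. By Lemma 3(b),(c), we may assume that $k\notin\langle r\rangle$ and $r\ne0$. So $r$ has odd order greater than 1.

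Let $\mu$ be the permutation that swaps partners. Let $\rho$ advance each ring by one step, so that $w_i\mapsto u_i\mapsto v_i\mapsto w_{i+r}$. Then $\rho^3=g^r$, and $\mu$ commutes with every element of $G$.

For $\varphi\in G$, the conjugate $\varphi^{-1}\rho\varphi$ agrees on each ring with $\rho$ or $\rho^{-1}$. Its cube commutes with $\mu$, and $g^r$ differs from $g^{-r}$ at every vertex. So the sign is the same at any two partners, and hence is constant. Since $\sigma$ fixes $u_0$ and inverts $\rho$, some automorphism commuting with both $\rho$ and $\mu$ sends $u_0$ to $v_0$.

Read products from left to right. Both $(\rho\mu)^2$ and $(\mu\rho)^2$ send $u_0$ to $u_{s+k}$. They must therefore also agree at $v_0$, which they send to $v_{2r-2s}$ and $v_{s+k}$ respectively. Thus

$$2r=3s+k.$$

As $r\in\langle2r\rangle$, the elements $s$ and $k$ generate $\mathbb Z_N$. Projecting the equation to the Sylow 2-subgroup, where $r$ vanishes, gives $s=k$ there. So $k$ is odd and $s$ is a unit. Taking $s=1$ gives $\Gamma\cong\mathrm X(k)$. This proves Proposition 5. ∎

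## 5. The values of $\kappa$

It remains to sort the graphs of Propositions 4 and 5 by $\kappa$, and to check that they have the stated symmetry.

**Items 1 and 2.** In a cubic circulant on $\mathbb Z_{2m}$ with connection set $\{\pm r,m\}$, the element $r$ has order $2m$ or odd order $m$. So the graphs with $\kappa=1$ are exactly those in item 1. They all have 4-cycles, and none is bipartite when $m$ is even.

Prisms, generalised Petersen graphs and cyclic Haar graphs have $\kappa\le2$. Their two orbits are swapped by $u_i\mapsto v_{ri},\ v_i\mapsto u_{ri}$ in $\mathrm{GP}(m,r)$ when $r^2=\pm1$, and by $(x,j)\mapsto(-x,1-j)$ in a Haar graph. The graph $\mathrm{GP}(10,2)$ is the dodecahedron. So the graphs in item 2 are vertex-transitive.

Prisms and Haar graphs with $m$ even are bipartite, and the graphs in 2(b) have no 4-cycles. So all of these have $\kappa=2$.

In a connected Haar graph, multiplication by a unit arranges that $r\mid m$, and then $\gcd(r,s)=1$. For odd $m$, it has a 4-cycle exactly when $0,r,s$ form an arithmetic progression in some order. In that case it is isomorphic to the Möbius ladder $\mathrm H(m;1,-1)$. The possibilities $s=-r$, $s=2r$ and $r=2s$ each force $r=1$, and they give the three pairs excluded in 2(c).

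**The two sporadic graphs.** The truncated tetrahedron has automorphism group $S_4$, whose elements of order 4 are semiregular. So it has $\kappa=3$.

Consider the graph of type (T) with $(N,r,s)=(10,1,7)$. It is bipartite. Its cycles with no spokes have length 10, those with two spokes have length 8, and all others have length greater than 6 because $r\ne\pm s$. So it is the 8-cage, which therefore has $\kappa\le3$. By the start of Section 4, a graph on 30 vertices with $\kappa\le2$ is a prism, a Möbius ladder, a Haar graph, or of type (P) with $N=15$. The first three have girth at most 6, and the last has an odd cycle. Hence the 8-cage has $\kappa=3$.

**The graphs $\mathrm X(k)$ and $\mathrm Y(k)$.** In $\mathrm{SDW}(m,l)$, translations form a semiregular group $\mathbb Z_m\times\mathbb Z_l$ with two orbits. These are swapped by the automorphism $(x,i,j)\mapsto(-x,i,1-j)$.

We have $\mathrm Y(k)\cong\mathrm{SDW}(3,k)$. To see this, give $u_i,v_i$ the middle coordinate $i$ and $w_i$ the middle coordinate $i-1$, modulo $k$. Assign $(x,j)=(0,0),(0,1),(1,0),(1,1),(2,0),(2,1)$ to the classes $u_{\rm odd},u_{\rm even},v_{\rm even},w_{\rm even},w_{\rm odd},v_{\rm odd}$, in that order.

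In $\mathrm X(k)$, put $c=0,1,-1$ for $u_i,v_i,w_i$ respectively, and give the vertex the label

$$\big((-1)^ic,\ 2i+c,\ i\big)\in\mathbb Z_3\times\mathbb Z_k\times\mathbb Z_2.$$

The neighbours of $(x,y,j)$ are then $(x,y,j+1)$ and $(x,y,j)\pm((-1)^j,1,0)$. Translations by $\mathbb Z_3\times\mathbb Z_k$ are automorphisms, and so is $(x,y,j)\mapsto(-x,y,j+1)$.

Thus both graphs are vertex-transitive and admit a semiregular group $\mathbb Z_3\times\mathbb Z_k$ with two orbits. If $3\nmid k$, then $\kappa\le2$. In that case the one- and two-orbit cases of Section 4 place them in items 1 and 2.

Let $3\mid k$, and suppose that $\kappa\le2$. Then $G$ has a cyclic subgroup of order $n_3$, the 3-part of $n$. Choose a Sylow 3-subgroup $S$ containing a semiregular $\mathbb Z_3^2$. Arc stabilisers have no element of order 3, so $|S|\le3n_3$. As $S$ is not cyclic, $|S|=3n_3$ and $S$ has a cyclic subgroup of index 3. All its elements of order 3 therefore lie in the semiregular $\mathbb Z_3^2$. Then $S$ is semiregular, contradicting $|S|>n_3$. Hence $\kappa=3$.

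**The graphs $\mathrm{SDW}(m,3)$ with $m$ odd.** The automorphism $(x,i,j)\mapsto(x+1,-i,j)$ has order $2m=n/3$. If $3\nmid m$, then $\kappa\le2$. If $m=3$, the graph is $\mathrm Y(3)$.

Let $3\mid m$ and $m\ge9$. The 2-path $(0,1,1),(0,0,0),(0,-1,1)$ lies on two hexagons: the one with $x=0$, and the one through $(1,0,1)$. By the Fact, the graph is not arc-transitive. The automorphism $(x,i,j)\mapsto(x,-i,j)$ shows that the rings are the hexagons on which $x$ is constant.

So $G$ permutes the strands and the halves of Section 3.1. A vertex is determined by its strand and its half. Hence $G\le S_3\times D_m$, where $D_m$ is the dihedral group of order $2m$ acting on the necklace (compare [11]).

An element of $S_3\times D_m$ of order greater than $m$ consists of a transposition and a rotation. Its $m$-th power is nontrivial and fixes a strand pointwise, so the element is not semiregular. Translation in $x$ is semiregular of order $m$. Hence $\kappa=6$.

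Together with Propositions 4 and 5, this proves the Theorem. ∎
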